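# Exact control for fine Selmer groups, and when fine Tate–Shafarevich groups obey Iwasawa's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen Lim's control theorem for fine Selmer groups. For every prime $p$ and every $\mathbb Z_p$-extension, the kernels and cokernels of restriction stabilise under corestriction. We show that the same holds for fine Mordell–Weil and fine Tate–Shafarevich groups if and only if a condition on universal norms is satisfied. This condition is also necessary and sufficient for the growth formula in Lim's Question 1. We then show unconditionally that it can fail, for example for $y^2=x^3+2$ at $p=5$. This answers Lim's Questions 1 and 3 in the negative.

## 1. Introduction

Let $A$ be an abelian variety over a number field $F$, and let $F_\infty/F$ be a $\mathbb Z_p$-extension with layers $F_n$. Put $\Gamma_n=\mathrm{Gal}(F_\infty/F_n)$, $\Gamma=\Gamma_0$ and $\Lambda=\mathbb Z_p[[\Gamma]]$. Let $S$ consist of the places above $p\infty$ and the places of bad reduction. Put $D_n=A(F_n)\otimes\mathbb Q_p/\mathbb Z_p$. The fine Selmer, fine Mordell–Weil and fine Tate–Shafarevich groups [Wu] are
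$$R_n=\ker\Big(H^1(G_S(F_n),A[p^\infty])\to\bigoplus_{w\mid S}H^1(F_{n,w},A[p^\infty])\Big),\qquad \mathcal M_n=R_n\cap D_n,\qquad Ж_n=R_n/\mathcal M_n .$$
A subscript $\infty$ denotes the direct limit. Restriction gives maps
$$r_n:R_n\to R_\infty^{\Gamma_n},\qquad t_n:\mathcal M_n\to\mathcal M_\infty^{\Gamma_n},\qquad z_n:Ж_n\to Ж_\infty^{\Gamma_n}.$$
For a cofinitely generated $\mathbb Z_p$-module $G$, put $e(G)=\log_p|G/G_{\rm div}|$. The invariants $\mu,\lambda$ of a finitely generated $\Lambda$-module are those of its torsion submodule.

### Known results

For odd $p$, Lim [L1, Theorem 3.3] proved that $\ker r_n$ and $\operatorname{coker}r_n$ are finite and bounded. Using work of Lee [Lee], he deduced a formula for $e(R_n)$ with error $O(1)$. When all $Ж_n$ are finite, he considered the formula
$$e(Ж_n)=\mu(Ж_\infty^\vee)\,p^n+\lambda(Ж_\infty^\vee)\,n+\nu\qquad(n\gg0).\tag{1}$$
His Theorems 4.6 and 4.7 give it in two cases:

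- $A(F_\infty)$ is finitely generated;
- $A$ has potentially good ordinary reduction above $p$, and all $Ш(A/F_n)[p^\infty]$ are finite.

His Question 1 asks whether (1) always holds. His Question 3 asks this for an elliptic curve over $\mathbb Q$ with good reduction at $p\ge5$, over the anticyclotomic $\mathbb Z_p$-extension of an imaginary quadratic field.

Kundu and Lim [KuL] later treated higher-dimensional towers. For $t_n$, it is known that the kernel is bounded, and that the cokernel is finite when $Ж_n$ is finite [L1, Lei]. The papers [Lei, L2, L3] describe $\mathcal M_n$ up to finite groups. They also show that $\mathcal M_\infty^\vee$ has cyclotomic characteristic ideal when $A(F_\infty)$ is finitely generated. To my knowledge both questions have remained open.

### New results

Call an inverse system *stationary* if its transition maps are bijective for all large $n$. The kernels and cokernels of $r_n,t_n,z_n$ are inverse systems under corestriction and the norm.

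Say that a direct system $(G_n)$ *obeys Iwasawa's formula* if

- $e(G_n)=\mu(G_\infty^\vee)p^n+\lambda n+\nu$ for $n\gg0$, with integers $\nu$ and $0\le\lambda\le\lambda(G_\infty^\vee)$; and
- when all $G_n$ are finite, $G_\infty^\vee$ is torsion and $\lambda=\lambda(G_\infty^\vee)$.

Put $T=A(F_\infty)[p^\infty]$ and $T_w=A(F_{\infty,w})[p^\infty]$. Consider the map of finite groups
$$\theta:T/T_{\rm div}\to\bigoplus_wT_w/(T_w)_{\rm div},$$
where $w$ runs over the primes of $F_\infty$ above those $v\in S$ that do not split completely.

**Theorem A.** *Let $p$ (possibly $2$), $A$ and $F_\infty/F$ be arbitrary.*

1. *The systems $\ker r_n$ and $\operatorname{coker}r_n$ are finite and stationary. For $n\gg0$, $\ker r_n\cong\ker\theta$ and $\operatorname{coker}r_n$ embeds in $\operatorname{coker}\theta$.*
2. *The systems $\ker t_n$ and $\operatorname{coker}z_n$ are stationary.*
3. *The systems $(R_n)$ and $(\operatorname{im}z_n)$ obey Iwasawa's formula.*

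Let $\bar D_n$ be the image of $D_n$ in $D_\infty$. Let $\mathcal U\subset D_\infty$ be generated by the elements $u_n\otimes a$, where $a\in\mathbb Q_p/\mathbb Z_p$ and $(u_n)\in\varprojlim A(F_n)\otimes\mathbb Z_p$ is a norm-compatible sequence. Consider the condition
$$\mathcal M_\infty\subset\bar D_m+\mathcal U\quad\text{for some }m.\tag{U}$$

**Theorem B.** *The following are equivalent: (a) condition (U) holds; (b) $\operatorname{coker}t_n$ is stationary; (c) $\ker z_n$ is stationary. They imply that $(\mathcal M_n)$ and $(Ж_n)$ obey Iwasawa's formula.*

*Suppose all $Ж_n$ are finite. Then (1) holds if and only if (U) holds. If (U) fails, then $e(Ж_n)-\mu(Ж_\infty^\vee)p^n-\lambda(Ж_\infty^\vee)n$ tends to $+\infty$.*

Call $A$ *potentially ordinary* at $v$ if, over a finite extension of $F_v$, it has semistable reduction with ordinary abelian part. This includes multiplicative reduction.

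**Corollary.** *Condition (U) holds in each of the following cases.*

1. *The rank of $A(F_n)$ is bounded.*
2. *$A$ is potentially ordinary at every prime that ramifies in $F_\infty/F$, and $Ш(A/F_n)[p^\infty]$ has bounded corank.*

This contains both of Lim's cases. The next two theorems show that (U) can fail. Neither assumes any conjecture.

**Theorem C.** *Let $A=E:y^2=x^3+2$ and $p=5$, and let $F_\infty$ be the anticyclotomic $\mathbb Z_5$-extension of $F=\mathbb Q(\sqrt{-3})$. Then all $Ш(E/F_n)[5^\infty]$ are finite and $Ж_\infty=0$, but*
$$0=e(Ж_0)=e(Ж_1)<e(Ж_2)=e(Ж_3)<e(Ж_4)=e(Ж_5)<\cdots .$$
*Moreover $\mathcal M_\infty^\vee=R_\infty^\vee$ is torsion, and its characteristic ideal is nontrivial and has no cyclotomic factor.*

Thus $e(Ж_n)$ is not eventually of the form $\mu p^n+\lambda n+\nu$ for any constants. The failure can also affect the leading term.

**Theorem D.** *Let $A=E:y^2=x^3-x$, let $p\equiv3\pmod4$, and let $K_\infty$ be the anticyclotomic $\mathbb Z_p$-extension of $K=\mathbb Q(i)$. There are infinitely many cyclic extensions $F/K$ of degree $p$ with the following properties. For $F_\infty=FK_\infty$, all $Ж_n$ are finite, $Ж_\infty=0$, $\mathcal M_\infty^\vee\cong(\Lambda/p)^2$, and*
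$$e(Ж_n)=\frac{2}{p+1}\,p^{2\lceil n/2\rceil}+O(1).$$
*In particular $e(Ж_n)/p^n$ has no limit.*

## 2. Algebraic lemmas

Fix a topological generator $\gamma$ of $\Gamma$. Put $\omega_n=\gamma^{p^n}-1$, $\Phi_0=\omega_0$, $\Phi_n=\omega_n/\omega_{n-1}$ and $\nu_{n,m}=\omega_n/\omega_m$. Let $\mathfrak m$ be the maximal ideal of $\Lambda$. We let $\Lambda$ act on Pontryagin duals by $(af)(x)=f(ax)$; this convention does not affect $\mu$ or $\lambda$. Write $\operatorname{tor}$ for $\mathbb Z_p$-torsion, so that $p^{e(G)}=|\operatorname{tor}G^\vee|$.

**Lemma 1.** *Consider inverse systems of cofinitely generated $\mathbb Z_p$-modules.*

*(a) Subsystems, quotients and extensions of stationary systems are stationary.*

*(b) If $0\to C_n\to G_n\to G'_n\to0$ is an exact sequence of systems and $(C_n)$ is stationary, then $e(G_n)-e(G'_n)$ is eventually constant.*

*Proof.* (a) A subsystem of a stationary system is eventually a descending chain in a fixed Artinian group, so it is stationary. The other assertions follow from the snake lemma.

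(b) The number $p^{e(G_n)-e(G_n')}$ is the order of the image of $\operatorname{tor}G_n^\vee$ in $\operatorname{tor}C_n^\vee$. For large $n$ these images form an ascending chain in a fixed finite group. ∎

Let $G$ be a discrete $\Lambda$-module whose dual $M$ is finitely generated. A *filtration* of $G$ is an increasing sequence of submodules $G_n\subset G^{\Gamma_n}$, with union $G$, such that $\Phi_{n+1}G_{n+1}\subset G_n$. Its *defect* is the inverse system $G^{\Gamma_n}/G_n$, with transition maps $\Phi_{n+1}$. The annihilators $M_n=G_n^\perp\subset M$ satisfy
$$\omega_nM\subset M_n,\qquad\Phi_{n+1}M_n\subset M_{n+1}\subset M_n,\qquad\bigcap_nM_n=0.$$

**Lemma 2.** *(a) For $n\gg0$, $\Phi_{n+1}$ is injective on $M_n$, and the transition maps of the defect are surjective with kernel dual to $M_{n+1}/\Phi_{n+1}M_n$. Hence the defect is stationary if and only if $M_{n+1}=\Phi_{n+1}M_n$ for $n\gg0$.*

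*(b) If the defect is stationary, then $(G_n)$ obeys Iwasawa's formula.*

*(c) If all $G_n$ are divisible, then $M_n$ is $\Lambda$-free for $n\gg0$.*

Part (b) adapts Iwasawa's argument for class groups. Part (c) is related to [Lee, Theorem 2.1.2].

*Proof.* Let $M_t$ be the $\Lambda$-torsion submodule of $M$, and $M^0$ its maximal finite submodule.

(a) For large $n$, $\Phi_{n+1}$ is prime to the characteristic ideal of $M_t$, so $M[\Phi_{n+1}]\subset M^0$. Also $M_n\cap M^0=0$ for large $n$. This proves injectivity on $M_n$.

The dual of the transition map is $\Phi_{n+1}:M_n/\omega_nM\to M_{n+1}/\omega_{n+1}M$, whose cokernel is $M_{n+1}/\Phi_{n+1}M_n$. If $x\in M_n$ and $\Phi_{n+1}x=\omega_{n+1}y$, then $x-\omega_ny\in M_n[\Phi_{n+1}]=0$. So the dual map is injective.

(b) Choose $m$ so large that, for all $n\ge m$, $\nu_{n,m}$ is prime to the characteristic ideal of $M_t$ and $M_n=\nu_{n,m}Q$, where $Q=M_m$. There is an exact sequence
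$$0\to\operatorname{tor}(Q/\nu_{n,m})\to\operatorname{tor}(M/M_n)\to\operatorname{tor}(M/Q).$$
The images in the finite group on the right decrease with $n$, so they stabilise. It therefore suffices to compute the order of the left-hand group.

Put $Q_t=Q\cap M_t$ and $Q'=Q/Q_t$. The sequence $0\to Q_t/\nu_{n,m}\to Q/\nu_{n,m}\to Q'/\nu_{n,m}\to0$ is exact, and its first term is finite. Hence
$$|\operatorname{tor}(Q/\nu_{n,m})|=|Q_t/\nu_{n,m}|\cdot|\operatorname{tor}(Q'/\nu_{n,m})|.$$
Embed $Q'$ in a free module with finite cokernel $C$. The snake lemma gives $\operatorname{tor}(Q'/\nu_{n,m})\cong C[\nu_{n,m}]$, which equals $C$ for large $n$. By [Wa, §13.3], $\log_p|Q_t/\nu_{n,m}|=\mu(Q)p^n+\lambda(Q)n+\text{const}$ for large $n$.

Since $M/Q$ is finitely generated over $\mathbb Z_p$, we have $\mu(Q)=\mu(M)$ and $\lambda(Q)\le\lambda(M)$. If all $G_n$ are finite, then $M/Q$ and $Q/\nu_{n,m}$ are finite. In that case $M$ is torsion and $\lambda(Q)=\lambda(M)$.

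(c) Each $M/M_n$ is $\mathbb Z_p$-free. So $M$ has no $p$-torsion, and $M_t$ is finitely generated over $\mathbb Z_p$. The groups $M_t\cap M_n$ are decreasing saturated submodules of $M_t$ with zero intersection, so they vanish for large $n$. For such $n$, the reflexive hull $M_n^{**}$ is free and contains $M_n$ with finite index.

For $i\ge n$, the group $M_n/M_i$ has no $p$-torsion, so $M_i^{**}\cap M_n=M_i$. The maps of finite groups $M_i^{**}/M_i\to M_n^{**}/M_n$ are therefore injective, and bijective for $i\ge n\gg0$. Thus $M_n^{**}=M_n+M_i^{**}$. A fixed power of $p$ carries every $M_i^{**}$ into $M_i$, so $\bigcap_iM_i^{**}=0$. Compactness now gives $M_n^{**}=M_n$. ∎

## 3. Proof of Theorem A

Let $C_n$ and $C'_n$ be the kernels of restriction to $F_\infty$ on the source and target of the map $\mathrm{loc}_n$ defining $R_n$. Since $\mathrm{cd}_p\Gamma_n=1$, restriction maps $H^1(G_S(F_n),A[p^\infty])$ onto $H^1(G_S(F_\infty),A[p^\infty])^{\Gamma_n}$. By Nakayama's lemma, $R_\infty^\vee$ and $D_\infty^\vee$ are finitely generated. As in [L1], the snake lemma gives
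$$0\to\ker r_n\to C_n\to C'_n\cap\operatorname{im}(\mathrm{loc}_n)\to\operatorname{coker}r_n\to0.\tag{2}$$
This sequence is compatible with corestriction.

Places that split completely contribute nothing to $C_n'$. They include all archimedean places, also when $p=2$. For large $n$, the decomposition group in $\Gamma_n$ of each remaining place is $\Gamma_n$. Evaluating cocycles at $\gamma^{p^n}$ gives
$$C_n=T/\omega_nT,\qquad C'_n=\bigoplus_wT_w/\omega_nT_w,$$
and corestriction becomes the natural projection.

The group $T[\omega_n]=A(F_n)[p^\infty]$ is finite, so $\omega_nT_{\rm div}=T_{\rm div}$. Hence $C_n$ is finite for all $n$ and equals $T/T_{\rm div}$ for large $n$. The same argument applies locally, since $A(F_{n,w})[p^\infty]$ is finite. So $C_n$ and $C'_n$ are finite and stationary, and $C_n\to C_n'$ is $\theta$ for large $n$. Part 1 follows from (2) and Lemma 1(a). We also see:

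> $(*)$ If $T$ and all $T_w$ vanish, then every $r_n$ is bijective.

The $\Gamma_n$-cohomology of $0\to\mathcal M_\infty\to R_\infty\to Ж_\infty\to0$ gives an exact sequence of inverse systems
$$0\to\ker t_n\to\ker r_n\to\ker z_n\to\operatorname{coker}t_n\to\operatorname{coker}r_n\to\operatorname{coker}z_n\to\mathcal M_\infty/\omega_n\mathcal M_\infty.\tag{3}$$
The last map sends a class to $\omega_n$ times a lift, so the transition maps of the last term are the projections. That term is stationary because $\mathcal M_\infty$ is an Artinian $\Lambda$-module. Lemma 1(a) gives part 2.

The images of $r_n$ and $z_n$ are filtrations of $R_\infty$ and $Ж_\infty$ with stationary defects. They obey Iwasawa's formula by Lemma 2(b). Lemma 1(b) transfers the formula from $\operatorname{im}r_n$ to $R_n$. ∎

## 4. Proof of Theorem B and the Corollary

By (3), the map $\ker z_n\to\operatorname{coker}t_n$ has finite stationary kernel and cokernel. So (b) and (c) are equivalent. If they hold, then $(\mathcal M_n)$ and $(Ж_n)$ obey Iwasawa's formula, by Theorem A and Lemmas 1(b) and 2(b).

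If all $Ж_n$ are finite, then so is each $\operatorname{coker}t_n$, and Theorem A gives
$$e(Ж_n)=\mu(Ж_\infty^\vee)p^n+\lambda(Ж_\infty^\vee)n+\text{const}+e(\operatorname{coker}t_n)\qquad(n\gg0).$$
By Lemma 2(a), the last term is eventually nondecreasing, and it is bounded exactly when (b) holds. It remains to prove that (a) and (b) are equivalent.

**Reformulating (b).** Put $\mathfrak X=D_\infty^\vee$ and $I_n=\bar D_n^\perp$. Let $\rho:\mathfrak X\to\mathcal M_\infty^\vee$ be the projection. Then $W_n=\rho(I_n)$ is the annihilator of the filtration $\mathcal M_\infty\cap\bar D_n$ of $\mathcal M_\infty$.

An element of $D_n$ that maps into $\mathcal M_\infty$ has localisation in $C'_n$. Hence $(\mathcal M_\infty\cap\bar D_n)/\operatorname{im}t_n$ is a subquotient of the system $C'_n$, and is stationary. By Lemmas 1(a) and 2(a), condition (b) is equivalent to
$$W_{n+1}=\Phi_{n+1}W_n\qquad(n\gg0).\tag{4}$$

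**Reformulating (a).** Let
$$\mathcal N=\{g\in\operatorname{Hom}_\Lambda(\mathfrak X,\Lambda):g(I_n)\subset\omega_n\Lambda\text{ for all }n\}.$$
It suffices to check this condition for large $n$, because $\Phi_{n+1}I_n\subset I_{n+1}$.

We have $\Lambda^\vee=\varinjlim(\Lambda/\omega_n)\otimes\mathbb Q_p/\mathbb Z_p$, with transition maps $\Phi_{n+1}$ and $n$-th term $\Lambda^\vee[\omega_n]$. Duality identifies $\mathcal N$ with the homomorphisms $h:\Lambda^\vee\to D_\infty$ that send the $n$-th term into $\bar D_n$ for all $n$. These correspond to norm-compatible sequences in the Tate modules $T_p\bar D_n$.

The kernel of $D_n\to\bar D_n$ lies in $C_n$. So $A(F_n)\otimes\mathbb Z_p\to T_p\bar D_n$ has finite kernel, and its cokernel is killed by a power $p^c$ independent of $n$. An inverse limit of nonempty finite sets is nonempty, so each $p^ch$ comes from $\varprojlim A(F_n)\otimes\mathbb Z_p$. Since $h$ and $p^ch$ have the same image, $\mathcal U$ is the sum of the images of all such $h$. Thus $\mathcal U^\perp=\bigcap_{g\in\mathcal N}\ker g$, and (U) is equivalent to
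$$I_m\cap\bigcap_{g\in\mathcal N}\ker g\subset\ker\rho\quad\text{for some }m.\tag{5}$$

**(5) implies (4).** Choose generators $g_1,\dots,g_s$ of $\mathcal N$, and put $\mathbf g=(g_i):\mathfrak X\to\Lambda^s$. The submodules $\omega_n^{-1}\mathbf g(I_n)$ of $\Lambda^s$ increase, so they stabilise. For large $n$ this gives
$$I_{n+1}=\Phi_{n+1}I_n+(I_{n+1}\cap\ker\mathbf g).$$
Applying $\rho$ gives (4).

**(4) implies (5).** By (4) and Lemma 2, we can choose $m$ such that for all $n\ge m$, the module $I_n$ is free and $\nu_{n,m}:W_m\to W_n$ is bijective. Define $\rho_n=\nu_{n,m}^{-1}\circ\rho:I_n\to W_m$.

Let $x\in I_m$ with $\rho(x)\ne0$, and choose $a$ with $\rho(x)\notin\mathfrak m^aW_m$. Since $\rho_n(\nu_{n,m}x)=\rho(x)$, we have $\nu_{n,m}x\notin\mathfrak m^aI_n$. By freeness, some linear form $f_n:I_n\to\Lambda$ satisfies $f_n(\nu_{n,m}x)\notin\mathfrak m^a$. The map $y\mapsto f_n(\nu_{n,m}y)$ therefore belongs to
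$$\mathcal F_n=\{f\in\operatorname{Hom}_\Lambda(I_m,\Lambda):f(I_n)\subset\nu_{n,m}\Lambda,\ f(x)\notin\mathfrak m^a\}.$$
The sets $\mathcal F_n$ are nonempty and compact. They decrease because $\Phi_{n+1}I_n\subset I_{n+1}$. Take $f$ in their intersection, and put $g(y)=f(\omega_my)$ for $y\in\mathfrak X$. Then $g\in\mathcal N$ and $g(x)=\omega_mf(x)\neq0$. This proves (5), and Theorem B. ∎

**Proof of the Corollary.** In case 1, the divisible groups $\bar D_n$ stabilise, so $D_\infty=\bar D_m$ for some $m$.

In case 2, put $d=\dim A$. We first bound the corank of
$$J_{n,w}=\ker\big(H^1(F_{n,w},A)\to H^1(F_{\infty,w},A)\big).$$
If $w$ is unramified in the tower, this group is finite [Mi, I.3.8].

If $w$ is ramified, then $F_{\infty,w}$ is deeply ramified. By [CG, Proposition 4.3], the Kummer image over $F_{\infty,w}$ is the image of $H^1(F_{\infty,w},\mathcal C)$. Here $\mathcal C\subset A[p^\infty]$ is the torsion of the formal group of a semistable model, and it has corank $d$ by hypothesis. So the preimage of $J_{n,w}$ in $H^1(F_{n,w},A[p^\infty])$ dies in $H^1(F_{\infty,w},A[p^\infty]/\mathcal C)$.

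By inflation–restriction and the local Euler characteristic formula, this preimage has corank at most
$$d+\operatorname{corank}H^1(F_{n,w},\mathcal C)\le d[F_{n,w}:\mathbb Q_p]+3d.$$
The Kummer image over $F_{n,w}$ has corank $d[F_{n,w}:\mathbb Q_p]$. Hence $J_{n,w}$ has corank at most $3d$.

The analogue of (2) for classical Selmer groups now shows that $\mathrm{Sel}(A/F_n)\to\mathrm{Sel}(A/F_\infty)^{\Gamma_n}$ has cokernel of bounded corank. By the hypothesis on $Ш$, the group $D_\infty^{\Gamma_n}/\bar D_n$ has bounded corank too. Lemma 2(a) shows that $I_{n+1}/\Phi_{n+1}I_n$ is finite for large $n$. Both modules are free by Lemma 2(c), so they are equal. Applying $\rho$ gives (4). ∎

## 5. CM curves at inert primes

From now on $(E,K,p)$ is either $(y^2=x^3+2,\ \mathbb Q(\sqrt{-3}),\ 5)$ or $(y^2=x^3-x,\ \mathbb Q(i),\ p)$ with $p\equiv 3 \pmod 4$. The curve has complex multiplication by $\mathcal O_K$, with Hecke character $\psi$. The prime $p$ is inert in $K$, and $E$ has good reduction there. Put $\mathcal O=\mathcal O_K\otimes\mathbb Z_p$, $k=\mathcal O/p$, $\Lambda_{\mathcal O}=\mathcal O[[\Gamma]]$ and $V=E[p]$.

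Let $K_n$ be the anticyclotomic layers. They are totally ramified at $p$, and a character of $\Gamma$ of order $p^j>1$ has conductor $p^{j+1}$.

The group $G_K$ acts on $V$ by a character $\bar\psi:G_K\to k^\times$. Inertia at $p$ surjects onto $k^\times$. Inertia at a bad prime of $E/K$ acts through a nontrivial subgroup of $\mathcal O_K^\times\hookrightarrow k^\times$. So $V$ has no invariants over the completions at these primes, or over their pro-$p$ extensions. At the bad primes, the local $H^1$ of $V$ therefore vanishes as well.

Let $Q_n=\hat E(K_{n,p})$ be the group of points of the formal group. It is torsion-free. By the formal logarithm, $Q_n\otimes\mathbb Q$ is the regular representation of $\Gamma/\Gamma_n$ over $K_p$.

Let $\xi$ be a ring class character of $p$-power order, with conductor $\prod q^{f_q}$ supported on inert primes of good reduction. We use two standard facts.

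**(F1)** *$L(\psi\xi,s)$ is the $L$-function of a weight-two newform with trivial character, level $N_E\prod q^{2f_q}$ and sign $w(E)(-1)^{\sum f_q}$.*

For the sign, the conductors of $\psi$ and $\xi$ are coprime, so
$$w(\psi\xi)=w(\psi)\,w(\xi)\,\xi(\mathfrak f_\psi)\,\psi(\mathfrak f_\xi)/|\psi(\mathfrak f_\xi)|.$$
Here $w(\xi)=1$ by the Fröhlich–Queyrut theorem. Also $\xi(\mathfrak f_\psi)=1$, because $\mathfrak f_\psi^2$ is generated by an integer and $\xi$ has odd order. Finally $\psi((q))=-q$ for inert $q$.

**(F2)** *Suppose $r=\operatorname{ord}_{s=1}L(\psi\xi,s)\le1$. Then the order is $r$ for all Galois conjugates of $\xi$. If $\xi$ factors through a finite abelian extension $H/K$, then $\xi$ has multiplicity $r$ in $E(H)\otimes_{\mathcal O_K}\mathbb C$, and it does not occur in the Tate module of $Ш(E/H)[p^\infty]$.*

This is the theorem of Gross–Zagier and Kolyvagin–Logachev [GZ, KoL] for the abelian variety attached to the newform. By Faltings' theorem, that variety is the isogeny factor of $\operatorname{Res}_{H_\xi^+/\mathbb Q}E$ belonging to the conjugates of $\xi$. Here $H_\xi^+$ is the real subfield of the field cut out by $\xi$.

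## 6. Proof of Theorem C

The curve $y^2=x^3+2$ is 1728a1 in Cremona's tables. It has conductor $1728$, analytic rank one and analytic order of $Ш$ equal to $1$. The group $E(\mathbb Q)$ is generated by $P=(-1,1)$. The Birch–Swinnerton-Dyer formula is proved for conductor below $5000$ and analytic rank at most one [CrM], so $Ш(E/\mathbb Q)=0$.

### 6.1 Nonvanishing at every layer

We use Rohrlich's method of Galois averaging [Ro], with explicit constants.

**Proposition 3.** *Let $\chi$ be a character of $\Gamma$ of order $5^j$, with $j\ge1$. Then $\operatorname{ord}_{s=1}L(\psi\chi,s)$ is $1$ for odd $j$ and $0$ for even $j$.*

*Proof.* By (F1), the sign is $(-1)^j$. Put
$$X_j=\frac{5^{j+1}\sqrt{1728}}{2\pi},\qquad \Sigma_\chi(X)=\sum_{(\mathfrak a,30)=1}\frac{\psi\chi(\mathfrak a)}{N\mathfrak a}e^{-N\mathfrak a/X}.$$
Then $33\cdot5^j<X_j<33.2\cdot5^j$. The functional equation gives the usual formulas
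$$L(\psi\chi,1)=2\Sigma_\chi(X_j)\quad(j\text{ even}),\qquad L'(\psi\chi,1)=2\int_0^{X_j}\Sigma_\chi(X)\frac{dX}X\quad(j\text{ odd}).$$
By (F2), it suffices to show that the averages of these numbers over all $\chi$ of order $5^j$ are positive.

Let $\Sigma_i(X)$ be the sum of $\psi(\mathfrak a)(N\mathfrak a)^{-1}e^{-N\mathfrak a/X}$ over the ideals prime to $30$ with trivial Artin symbol in $K_i$. The average of $\Sigma_\chi$ is the real-valued function
$$\bar\Sigma_j=\tfrac54\Sigma_j-\tfrac14\Sigma_{j-1}.$$

*Main term.* The ideals generated by integers contribute to every $\Sigma_i$ the sum
$$\Delta(X)=\sum_{n\ge1,\ (n,30)=1}\Big(\frac n3\Big)\frac{e^{-n^2/X}}n .$$
The signs at $n\equiv1,7,11,13,17,19,23,29\pmod{30}$ are $+,+,-,+,-,+,-,-$. The terms decrease in size, so each block of length $30$ is nonnegative. Using $\frac17>\frac1{11}+\frac1{29}$ in the first block gives
$$\Delta(X)\ge e^{-1/X}.\tag{6}$$

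*Other terms.* Put $q=5^{i+1}$. The ring class group of conductor $q$ has order $2\cdot5^i$, and its element of order two is the class of $(\sqrt{-3})$. So each remaining ideal in $\Sigma_i$ has a generator $\alpha=(u+v\sqrt{-3})/2$, with $u\equiv v\pmod2$ and $3\nmid u$, of one of two types.

- $v=qm$ with $m\ge1$. Then $\operatorname{Im}\alpha=\sqrt3\,qm/2$, and $\operatorname{Re}\alpha$ lies in one of two progressions of difference $3$.
- $u=qm$ with $m\ge1$ and $3\nmid m$. Then $\operatorname{Re}\alpha=qm/2$, and $\operatorname{Im}\alpha$ lies in one progression of difference $\sqrt3$.

We have $|\psi(\mathfrak a)|/N\mathfrak a=1/|\alpha|$. The sum of $e^{-x^2/X}$ over a progression of difference $h$ is at most $1+\sqrt{\pi X}/h$. Therefore $|\Sigma_i-\Delta|\le\Xi(q,X)$, where
$$\Xi(q,X)=\frac{2}{\sqrt3\,q}\Big(2+\frac23\sqrt{\pi X}\Big)\sum_{m\ge1}\frac{e^{-3q^2m^2/(4X)}}m+\frac2q\Big(1+\sqrt{\frac{\pi X}3}\Big)\sum_{\substack{m\ge1\\3\nmid m}}\frac{e^{-q^2m^2/(4X)}}m.$$
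Term by term, $e^{q^2/(4X)}\Xi(q,X)$ increases with $X$, and $\Xi(q,cq)$ decreases with $q$ for fixed $c$.

We need three values. In each series, the terms with $m>5$ contribute less than $10^{-4}$.
$$\begin{aligned}\Xi(25,830)&<1.665\cdot0.623+2.439\cdot1.079<3.7,\\ \Xi(125,830)&<0.333\cdot10^{-6}+0.488\cdot0.0091<0.005,\\ \Xi(25,166)&<0.796\cdot0.060+1.135\cdot0.402<0.51.\end{aligned}$$

*The case $j\ge2$.* For $0<X\le X_j$, inequality (6) and the two monotonicity properties give
$$e^{1/X}\bar\Sigma_j(X)\ge1-e^{1/830}\Big(\frac54\,\Xi(125,830)+\frac14\,\Xi(25,830)\Big)>0.06 .$$
This settles both parities.

*The case $j=1$.* We bound $\Sigma_0$ differently. The partial sums of $(\frac m3)$ over positive $m$ prime to $6$ are $0$ or $1$. So the number of ideals prime to $6$ of norm at most $t$ is
$$\sum_{d\le t,\ (d,6)=1}\ \ \sum_{m\le t/d,\ (m,6)=1}\Big(\frac m3\Big)\le\frac{t+2}3 .$$
In order of norm, the $i$-th nontrivial such ideal therefore has norm at least $3i+1$. Hence
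$$|\Sigma_0-\Delta|\le\frac13\int_1^\infty t^{-1/2}e^{-t/X}\,dt\le\frac13\big(\sqrt{\pi X}-2e^{-1/X}\big),$$
and so
$$\bar\Sigma_1(X)\ge\tfrac76e^{-1/X}-\tfrac1{12}\sqrt{\pi X}-\tfrac54\Xi(25,X).$$

Integrate against $dX/X$ over $(0,X_1]$, noting that $165<X_1<166$. The integral of $e^{-1/X}$ is the exponential integral $E_1(1/X_1)>\log X_1-0.578>4.5$. The integral of $\frac1{12}\sqrt{\pi X}$ is less than $3.81$. By the first monotonicity property, the integral of $\Xi(25,X)$ is at most $\frac{4\cdot166}{625}\,\Xi(25,166)<0.55$. The total exceeds $5.25-3.81-0.69>0$. ∎

### 6.2 The fine groups

Put $L_n=E(K_n)\otimes\mathbb Z_5$ and $\omega_n^o=\Phi_0\prod_{j\le n,\ j\text{ odd}}\Phi_j$. By Proposition 3 and (F2), $Ш(E/K_n)[5^\infty]$ is finite and
$$L_n\otimes\mathbb Q\cong(\Lambda_{\mathcal O}/\omega_n^o)\otimes\mathbb Q.$$
Each $\Phi_j$ is irreducible over $K_5$. So the $\Phi_j$-components of $L_n\otimes\mathbb Q$ that occur are simple and pairwise non-isomorphic. Each contains a global point of infinite order, which remains of infinite order locally. Hence localisation embeds $L_n$ with finite index in $Q_n^o=Q_n[\omega_n^o]$. Since $Q_n^o$ is saturated in $Q_n$,
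$$\mathcal M_n\cong Q_n^o/L_n.\tag{7}$$
In particular every $R_n$ is finite. All restriction maps on $H^1$ in the tower are injective, and $R_n=R_\infty^{\Gamma_n}$ by $(*)$.

**The bottom layer.** Descent along the unramified extension $\mathcal O/\mathbb Z_5$ gives $L_0=\mathcal OP$ and $Ш(E/K)[5^\infty]=0$. Thus $\mathrm{Sel}_5(E/K)$ is one-dimensional over $k$. One computes
$$3P=\Big(\frac{127}{441},\frac{13175}{9261}\Big),\qquad13175=5^2\cdot17\cdot31.$$
The duplication formula gives $v_5(x(6P))=-4$. So $6P$ is $5$ times a generator of $Q_0\cong\mathcal O$, and
$$R_0=\mathcal M_0\cong k.\tag{8}$$

**The module $L_n$ is cyclic.** Burungale, Kobayashi and Ota proved that $Q_n^o$ is a cyclic $\Lambda_{\mathcal O}$-module [BKO, Theorem 2.7]; see also [IL, §2.1]. Hence $Q_n^o\cong\Lambda_{\mathcal O}/\omega_n^o$. The space $(Q_n^o/5)^\Gamma$ is then one-dimensional, so it equals its subspace $Q_0/5$.

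A class in $(L_n/5)^\Gamma$ descends to a class in $H^1(K,V)$ that is unramified away from $5$. By the previous paragraph, its localisation at $5$ lies in $Q_0/5$. So it belongs to $\mathrm{Sel}_5(E/K)$. Therefore $\gamma$ has a single Jordan block on $L_n/5$, and Nakayama's lemma gives $L_n\cong\Lambda_{\mathcal O}/\omega_n^o$.

**The group $\mathcal M_\infty$ is infinite.** The inclusion $L_n\subset Q_n^o$ is now multiplication by an element $a_n$ of the local ring $\Lambda_{\mathcal O}/\omega_n^o$. This element is not a unit, because $\mathcal M_n\supset\mathcal M_0\ne0$. By (7), the $\mathcal O$-length of $\mathcal M_n$ is
$$\sum_{\Phi_j\mid\omega_n^o}v_5\big(\det(a_n\mid\Lambda_{\mathcal O}/\Phi_j)\big).$$
Every summand is positive, so the length tends to infinity.

**Conclusion.** By (8), $R_\infty^\vee$ is a quotient of $\mathcal R=\Lambda_{\mathcal O}/(f)$ for some $f\equiv5\pmod{\gamma-1}$. The ring $\mathcal R$ is regular local of dimension one. It is therefore a discrete valuation ring, with residue field $k$ and valuation $v$, and its proper quotients are finite. Since $\mathcal M_\infty^\vee$ is an infinite quotient,
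$$\mathcal M_\infty^\vee=R_\infty^\vee\cong\mathcal R,\qquad Ж_\infty=0.$$
All $R_n$ are finite, so $f$ has no cyclotomic factor and $1\le v(\Phi_j)<\infty$.

For $m\ge n$, the module $L_m/\omega_n^oL_m$ is torsion-free and $L_m[\omega_n^o]=L_n$. Thus $D_\infty[\omega_n^o]=D_n$, and $\mathcal M_n=R_n\cap D_n=R_\infty[\omega_n^o]$. Since $R_n=R_\infty[\omega_n]$, we obtain
$$e(Ж_n)=2\big(v(\omega_n)-v(\omega_n^o)\big)=2\sum_{2\le j\le n,\ j\text{ even}}v(\Phi_j).$$
This proves Theorem C. ∎

## 7. Proof of Theorem D

Now $E:y^2=x^3-x$ and $K=\mathbb Q(i)$. The root number is $+1$, and $E(K)$ is a finite $2$-group. Rubin [Ru] proved that $Ш(E/K)$ has trivial odd part. So $\mathrm{Sel}_p(E/K)=0$.

### 7.1 Choice of the field

We modify Selmer conditions one prime at a time, following Kolyvagin and Mazur–Rubin [MR].

Call a prime $\ell\equiv-1\pmod{4p}$ *admissible*. It is inert in $K$ and splits completely in $K_\infty/K$. The Frobenius of $K_\ell$ acts on $V$ as $-\ell$, hence trivially.

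Let $K(\ell)/K$ be the degree $p$ subextension of the ring class field of conductor $\ell$. It is totally ramified at $\ell$, and all other inert primes split completely in it. The classes in $H^1(K_\ell,V)$ that die over $K(\ell)_\ell$ are called *transverse*. They form a line in this two-dimensional $k$-space. Since $p$ is odd, this line is its own annihilator under the Tate pairing.

**Lemma 4.** *A nonzero class $c\in H^1(K,V)$ has nonzero localisation at infinitely many admissible primes.*

*Proof.* The field $H=K(V)$ contains $\mu_{4p}$ and has degree prime to $p$ over $K$. So $c$ restricts to a nonzero homomorphism on $G_H$, satisfying $c(ghg^{-1})=\bar\psi(g)c(h)$.

Let $\tau$ be complex conjugation. The homomorphism $h\mapsto c(\tau h\tau)$ transforms by $\bar\psi^p\ne\bar\psi$, so it is not $-c$. Thus $c((\tau h)^2)\ne0$ for some $h\in G_H$. By Chebotarev's theorem, infinitely many primes have Frobenius $\tau h$ in a sufficiently large finite Galois extension of $\mathbb Q$. They are admissible, and $c$ is nonzero there. ∎

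Let $\mathcal H^a_b(c)\subset H^1(K_n,V)$ consist of the classes that are unrestricted above $a$, trivial above $b$, transverse above $c$ and unramified elsewhere. Let $b,c$ be coprime squarefree products of admissible primes, with $b$ having $s$ prime factors. The Greenberg–Wiles formula [NSW, (8.7.9)] gives
$$\dim_k\mathcal H^p_b(c)-\dim_k\mathcal H^b_p(c)=(1-s)p^n.\tag{9}$$
Indeed, the local contributions are $2p^n$ above $p$, $-p^n$ above $\infty$, and $-p^n$ above each prime dividing $b$.

Take $n=0$. We have $\mathcal H_p=0$, so $\dim\mathcal H^p=1$. By Lemma 4, choose $\ell$ with $\mathcal H^p_\ell=0$. Then (9) gives $\mathcal H_p^\ell=0$. Hence $\mathcal H_p(\ell)=0$ and $\dim\mathcal H^p(\ell)=1$. Choose $\ell'\neq\ell$ with $\mathcal H^p_{\ell'}(\ell)=0$. Then $\mathcal H_p^{\ell'}(\ell)=0$. In particular, over $K$,
$$\mathcal H_p(\ell\ell')=0,\qquad\mathcal H^p_{\ell\ell'}=0.\tag{10}$$
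The second group vanishes over every $K_n$, because its $\Gamma$-invariants form the same group over $K$.

Let $F\subset K(\ell)K(\ell')$ be a degree $p$ extension of $K$ ramified at both primes. There are infinitely many choices of $\ell,\ell'$, hence of $F$. Write $G=\mathrm{Gal}(F/K)=\langle\sigma\rangle$, and let $N\in\mathbb Z[G]$ be the norm element. The prime $p$ splits completely in $F/K$. The completions of $F$ at $\ell$ and $\ell'$ are those of $K(\ell)$ and $K(\ell')$.

### 7.2 The fine Selmer groups

Put $B=(\operatorname{Res}_{F/K}E)/E$. The map $\varpi=\sigma-1$ identifies $B$ with the kernel of $N$. The ring $\mathbb Z[G]/N=\mathbb Z[\zeta_p]$ acts on $B$, and $B[\varpi]\cong V$. Thus $H^1(K,B[p^\infty])[\varpi]=H^1(K,V)$.

The kernel of $H^1(K_v,V)\to H^1(K_v,B[p^\infty])$ is $B(K_v)[p^\infty]/\varpi$. It vanishes for $v\mid2p$, and it is unramified at the other primes not dividing $\ell\ell'$. For $v=\ell$ or $\ell'$, inertia acts through $G$, so $B(K_v)[p^\infty]=B[\varpi]$. The points of $B[\varpi^2]\subset B[p]$ are defined over $F_v$, so the kernel is transverse there.

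By (10), $R(B/K)=0$. Applying $(*)$ to $B$ and to $E$ gives
$$R(B/K_n)=R(E/K_n)=0\quad\text{for all }n.\tag{11}$$

By (11) and the sequence $0\to E\to\operatorname{Res}_{F/K}E\to B\to0$, each element of $R_n=R(E/F_n)$ is the restriction of a unique $c\in H^1(K_n,E[p^\infty])$. Its corestriction $pc$ lies in $R(E/K_n)=0$, so $c\in H^1(K_n,V)$.

At a good prime not above $p$, a class with coefficients in $V$ dies in the cohomology of $E[p^\infty]$ exactly when it is unramified. Above $\ell\ell'$, every class becomes unramified over $F_n$, by Abhyankar's lemma. Hence $R_n\cong\mathcal H_p^{\ell\ell'}$, taken over $K_n$. By (9) and (10),
$$\dim_kR_n=p^n.\tag{12}$$
By $(*)$, $R_\infty^\vee$ is an infinite cyclic $k[[\Gamma]]$-module. Therefore $R_\infty^\vee\cong k[[\Gamma]]$.

### 7.3 The fine Mordell–Weil groups

Put $L_n=E(F_n)\otimes\mathbb Z_p$ and $P_n=\bigoplus_{w\mid p}\hat E(F_{n,w})=Q_n\otimes\mathbb Z_p[G]$. Both are torsion-free. Since $\mathcal M_n$ is finite, $L_n$ embeds in $P_n$. If $\tilde L_n$ is its saturation, then $\mathcal M_n\cong\tilde L_n/L_n$.

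By (11), both $L_n^G=E(K_n)\otimes\mathbb Z_p$ and $L_n[N]\cong B(K_n)\otimes\mathbb Z_p$ are saturated in $P_n$. So $N\tilde L_n\subset L_n^G$, and $N$ induces an isomorphism $\tilde L_n/L_n\cong N\tilde L_n/NL_n$.

The extension $F_n/K_n$ is totally ramified above $\ell\ell'$. For $x\in E(F_n)$, the points $Nx$ and $px$ therefore have the same reduction at these primes, and $Nx$ is locally divisible by $p$. So the Kummer class of $Nx$ lies in $\mathcal H^p_{\ell\ell'}=0$. Hence $NL_n=pL_n^G$, and
$$\mathcal M_n\cong N\tilde L_n/pL_n^G\subset L_n^G/p.\tag{13}$$

Let $\eta$ be a character of $G$, and let $\chi$ be a character of $\Gamma$ of order $p^j>1$. The conductor of $\eta\chi$ is $p^{j+1}$ or $\ell\ell'p^{j+1}$. By (F1), the sign of $L(\psi\eta\chi,s)$ is $(-1)^{j+1}$ in both cases.

Rohrlich's theorem [Ro] says that, for all but finitely many anticyclotomic characters $\xi$ unramified outside a fixed finite set, $L(\psi\xi,s)$ vanishes to order at most one at $s=1$. By (F2), there is a $j_0$ such that for $j_0\le j\le n$, the character $\eta\chi$ occurs in $L_n$ once if $j$ is even, and not at all if $j$ is odd.

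Let $Q_n'$ be the kernel on $Q_n$ of $\prod\Phi_j$, the product being over even $j$ with $j_0\le j\le n$. Each character occurs once in $P_n$, so $\tilde L_n\supset Q'_n\otimes\mathbb Z_p[G]$. Thus $N\tilde L_n$ contains $Q'_n$, which is saturated in $P_n^G=Q_n$. Now (13) gives
$$\operatorname{rank}_{\mathcal O}Q'_n\le\dim_k\mathcal M_n\le\operatorname{rank}_{\mathcal O}L_n^G\le\operatorname{rank}_{\mathcal O}Q'_n+p^{j_0}.$$

In particular $\mathcal M_\infty^\vee$ is an infinite quotient of $k[[\Gamma]]$. So $\mathcal M_\infty^\vee=R_\infty^\vee\cong(\Lambda/p)^2$ and $Ж_\infty=0$. Finally, (12) gives
$$\dim_kЖ_n=\sum_{j\le n,\ j\text{ odd}}(p^j-p^{j-1})+O(1)=\frac{p^{2\lceil n/2\rceil}}{p+1}+O(1).$$
Since $|k|=p^2$, this proves Theorem D. ∎
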